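\documentclass[reqno]{amsart}
\usepackage{amssymb,slashed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\slashed{D}}

\begin{document}

\title{Blow-up for Super-Liouville Equations via Circle Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the blow-up theorem of Jost, Wang and Zhou for the
super-Liouville equations on a closed surface. An elementary monotonicity of
circle means replaces the Brezis--Merle theory. Together with the holomorphic
quadratic differential, it also gives the extension of entire solutions to
the sphere and the blow-up value $4\pi$, without neck analysis.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemann surface with Gaussian curvature
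$K_g$. The Liouville equation $-\Delta u=2e^{2u}-K_g$ says that the metric
$e^{2u}g$ has curvature $2$. Guided by its supersymmetric version in string
theory, Jost, Wang and Zhou \cite{JWZ} fixed a spin structure and coupled $u$
to a spinor $\psi$ through the \emph{super-Liouville equations}
\begin{equation}\label{SL}
\left\{
\begin{aligned}
-\Delta u&=2e^{2u}-e^u|\psi|^2-K_g,\\
\D\psi&=-e^u\psi
\end{aligned}
\right.\qquad\text{on }M.
\end{equation}
Both the system and the energy $I(u,\psi)=\int(e^{2u}+|\psi|^4)\,dv$ are
conformally invariant, so solutions $(u_n,\psi_n)$ of bounded energy may
concentrate.

The main theorem of that paper, \cite[Theorem 5.1]{JWZ}, describes how. The
blow-up set $\Sigma_2$ of $\psi_n$ lies in the blow-up set $\Sigma_1$ of
$u_n$. Along a subsequence $\Sigma_1$ is finite, and away from it $u_n$
either stays locally bounded or tends to $-\infty$. By
\cite[Theorem 5.2]{JWZ}, the latter happens if $\Sigma_1\neq\Sigma_2$.

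The proof in \cite{JWZ} follows Brezis and Merle \cite{BM}. One decomposes
$u_n$ by auxiliary Dirichlet problems, applies the exponential integrability
inequality of \cite{BM}, and continues with $L^q$ estimates and the Harnack
inequality. The second statement is referred to the blow-up theorem of
\cite{BM}. Later treatments, which cover more general systems or boundary
conditions, keep the decomposition and the exponential inequality
\cite{JZZ,LW,LZ}.

In this paper we prove both statements from the function
\[
\Phi(r)=\log r+\text{the mean of $u$ over a circle of radius $r$}.
\]
By Jensen's inequality, the energy bounds $\int e^{2\Phi}\,dr/r$. By the
equation, $\Phi$ is nondecreasing as long as the enclosed mass $\int e^{2u}$
is at most $\pi$. A high peak of $u$ gives $\Phi\geq-2$ at a very small
radius. Since $dr/r$ is not integrable at $0$, the mass near the peak must
exceed $\pi$. Beyond this we need only the Cauchy kernel and the Green
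function of $M$. No auxiliary boundary value problem, exponential inequality
or Harnack inequality is used. The proof is complete at the end of
Section~\ref{s:blow}.

Section~\ref{s:asym} gives two further applications. The first is the other
principal result of \cite{JWZ}, the asymptotics of entire solutions and their
extension to $\mathbb S^2$. Here we avoid the improved spinor decay estimate
of \cite[Lemma 6.2]{JWZ}. The second is that blow-up always forces
$u_n\to-\infty$ off $\Sigma_1$, with blow-up value $4\pi$. This is due to
Jost, Wang, Zhou and Zhu \cite{JWZZ}, see also \cite{JZZ}, and was derived
from an energy identity for the spinor. We rescale once, at a minimum point
of $\Phi$.

The theorems are thus known, and our contribution is the route to them.
Several ingredients are classical. The choice of a point in Lemma~\ref{eps}
is the Heinz trick, see \cite{W}. Radial averages such as $\Phi$ are familiar
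from the work of Shafrir \cite{Sh} and Li and Shafrir \cite{LS}. A sharper
form of Lemma~\ref{eps} follows from the mean value inequality of Suzuki
\cite{Su}, which rests on Bol's isoperimetric inequality. The use of the Green
function is standard for mean field equations \cite{Li}. The limit measure,
and the idea that a large atom obstructs the integrability of $e^{2u}$, come
from \cite{BM}. Quantization through the limit of a holomorphic quantity goes
back to Nagasaki and Suzuki \cite{NS}, see also \cite{RZ}. None of these
results is assumed below. We quote only linear theory.

\section{Spinors}

We write $B_r(y)$ for a Euclidean disc, $B_r=B_r(0)$, $z=x_1+ix_2$, and
\[
f=2e^{2u}-e^u|\psi|^2,\qquad\text{so that}\qquad
f\leq 2e^{2u},\quad \|f\|_{L^1}\leq 3I(u,\psi).
\]
In an isothermal chart with $g=e^{2\rho}|dz|^2$ we have
$K_g=-e^{-2\rho}\Delta\rho$ and
$\D_g\psi=e^{-3\rho/2}\D(e^{\rho/2}\psi)$, where the operators on the right
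are Euclidean, see \cite{H}. Hence $(u+\rho,e^{\rho/2}\psi)$ solves
\eqref{SL} for the flat metric. In a chart we always denote this pair again by
$(u,\psi)$. The change does not affect local boundedness or the measures
$e^{2u}dv$, $|\psi|^4dv$ and $f\,dv$.

On $\R^2$ a spinor takes values in $\mathbb C^2$. Clifford multiplication is
$x\cdot(\xi_1,\xi_2)=(z\xi_2,-\bar z\xi_1)$, and
$\D=e_1\cdot\partial_1+e_2\cdot\partial_2$. With $\psi=(\bar a,b)$ the flat
system reads
\begin{equation}\label{flat}
-\Delta u=f,\qquad a_{\bar z}=\tfrac12e^u\,\bar b,\qquad
b_{\bar z}=-\tfrac12e^u\,\bar a.
\end{equation}
For a conformal map $\varphi$, the system and the energy are preserved by
\begin{equation}\label{conf}
(u,a,b)\longmapsto\big(u\circ\varphi+\log|\varphi'|,\
\sqrt{\varphi'}\,a\circ\varphi,\ \sqrt{\varphi'}\,b\circ\varphi\big).
\end{equation}
We call the case $\varphi(z)=rz$ \emph{rescaling by $r$}.

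\begin{rem}\label{reg}
Suppose that \eqref{flat} holds in distributions, with $\psi\in L^4_{loc}$ and
$e^u\in L^p_{loc}$ for all $p<\infty$. Then $e^u\psi\in L^3_{loc}$ and
$f\in L^{3/2}_{loc}$. So $u$ and $\psi$ are H\"older continuous, and smooth by
Schauder theory. This covers the weak solutions $u\in W^{1,2}$,
$\psi\in W^{1,4/3}$ of \cite{JWZ}, by the Trudinger and Sobolev embeddings.
From now on solutions are smooth.
\end{rem}

\begin{lm}\label{spin}
A solution of \eqref{flat} on $B_r$ satisfies, with an absolute constant $C$,
\[
r^{1/2}\sup_{B_{r/2}}|\psi|\leq
C\Big(1+r\sup_{B_r}e^u\Big)\|\psi\|_{L^4(B_r)}.
\]
\end{lm}

\begin{proof}
Rescale to $r=1$ and fix $\eta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$.
Then $\eta a=\frac1{\pi z}*(\eta a)_{\bar z}$ and
$|(\eta a)_{\bar z}|\leq C(1+e^u)|\psi|$, and likewise for $b$. Since
$1/z\in L^{4/3}(B_2)$, H\"older's inequality gives the claim.
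\end{proof}

\section{Compactness estimates}

For a function $u\in C^2(\overline B_R(y))$ and $0<r\leq R$ put
\[
\Phi(r)=\log r+\frac1{2\pi}\int_0^{2\pi}u(y+re^{i\theta})\,d\theta.
\]
The centre is $y=0$ unless stated otherwise. The divergence theorem and
Jensen's inequality give, respectively,
\begin{align}
r\Phi'(r)&=1+\frac1{2\pi}\int_{B_r(y)}\Delta u,\label{A}\\
2\pi\int_0^Re^{2\Phi(r)}\,\frac{dr}r&\leq\int_{B_R(y)}e^{2u}.\label{B}
\end{align}
If moreover $-\Delta u\leq2e^{2u}$ and $\lambda:=e^{-u(y)}\leq R$, then
\begin{equation}\label{C}
e^u\leq 2/\lambda\ \text{ on }B_\lambda(y)
\quad\Longrightarrow\quad\Phi(\lambda)\geq-2.
\end{equation}
Indeed, $u+2|x-y|^2/\lambda^2$ is then subharmonic on $B_\lambda(y)$, so its
mean over the boundary is at least $u(y)=-\log\lambda$.

\begin{lm}\label{eps}
If $u\in C^2(\overline B_{2R})$ satisfies $-\Delta u\leq2e^{2u}$ and
$\int_{B_{2R}}e^{2u}\leq\pi$, then
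\[
Re^{u(0)}\leq\exp(e^4/2).
\]
\end{lm}

\begin{proof}
Let $y$ maximize $(R-|x|)e^{u(x)}$ on $\overline B_R$, and put $d=R-|y|$ and
$\lambda=e^{-u(y)}$. Then $Re^{u(0)}\leq d/\lambda\leq R/\lambda$, so we may
assume $\lambda\leq d/2$. On $B_\lambda(y)$ we have $R-|x|\geq d/2$, and hence
$e^u\leq2/\lambda$. Take $\Phi$ with centre $y$. By \eqref{C},
$\Phi(\lambda)\geq-2$. By \eqref{A},
\[
r\Phi'(r)\geq1-\frac1\pi\int_{B_{2R}}e^{2u}\geq0\qquad(0<r\leq R).
\]
Thus $\Phi\geq-2$ on $[\lambda,R]$, and \eqref{B} gives
$2\pi e^{-4}\log(R/\lambda)\leq\pi$.
\end{proof}

\begin{lm}\label{conc}
Let $(u_n,\psi_n)$ be solutions of bounded energy on $M$ or on a flat disc,
with $e^{2u_n}dv\rightharpoonup\mu$ as measures. Then
$S=\{p:\mu(\{p\})\geq\pi\}$ is finite, and $u_n^+$, $\psi_n$, $f_n$ are
locally uniformly bounded outside $S$.
\end{lm}

\begin{proof}
The set $S$ is finite because $\mu$ has finite mass. A point $p\notin S$ is
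the centre of a closed coordinate disc $B$ with $\mu(B)<\pi$. Hence
$\int_Be^{2u_n}\leq\pi$ for large $n$. Lemma~\ref{eps}, applied around each
point near $p$, bounds $u_n^+$ near $p$. Lemma~\ref{spin} then bounds
$\psi_n$, and the bound for $f_n$ follows.
\end{proof}

\section{Blow up behavior}\label{s:blow}

We use the Green function $G$ of $M$, see \cite[Chapter 4]{A}. It satisfies
\begin{equation}\label{G}
|G(x,y)|\leq C\big(1+|\log d(x,y)|\big),\qquad
|\nabla_xG(x,y)|\leq C/d(x,y),
\end{equation}
and a smooth function $u$ with mean value $c$ is given by
$u(x)=c-\int_MG(x,\cdot)\Delta u\,dv$.

For a sequence $(u_n,\psi_n)$ define
\begin{align*}
\Sigma_1&=\{p\in M:\ u_n(y_n)\to+\infty\text{ for some }y_n\to p\},\\
\Sigma_2&=\{p\in M:\ |\psi_n(y_n)|\to+\infty\text{ for some }y_n\to p\}.
\end{align*}
By a diagonal choice, $p\in\Sigma_1$ if and only if $\sup_Uu_n\to+\infty$ for
every neighborhood $U$ of $p$, and similarly for $\Sigma_2$. As in \cite{BM},
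once a subsequence has been chosen the two sets refer to it. (This convention
is necessary, as one sees by interlacing two sequences that concentrate at
different points.)

\begin{thm}\label{main}
Let $(u_n,\psi_n)$ solve \eqref{SL} with $I(u_n,\psi_n)\leq\Lambda$. Then
$\Sigma_2\subset\Sigma_1$, and a subsequence has the following properties.
\begin{enumerate}
\item[a)] $\psi_n$ is bounded in $L^\infty_{loc}(M\setminus\Sigma_2)$.
\item[b)] One of three cases occurs:
\begin{enumerate}
\item[i)] $u_n$ is bounded in $L^\infty(M)$;
\item[ii)] $u_n\to-\infty$ uniformly on $M$;
\item[iii)] $\Sigma_1$ is finite and nonempty, and on $M\setminus\Sigma_1$
either $u_n$ is locally uniformly bounded or $u_n\to-\infty$ locally
uniformly.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1. The blow-up sets.} If $p\notin\Sigma_1$, some subsequence of
$u_n$ is bounded above near $p$. By Lemma~\ref{spin} the same subsequence of
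$\psi_n$ is bounded near $p$, so $p\notin\Sigma_2$.

Now pass to a subsequence with $e^{2u_n}dv\rightharpoonup\mu$.
Lemma~\ref{conc} gives $\Sigma_1\subset S$. Conversely, if $p\notin\Sigma_1$,
a subsequence of $e^{2u_n}$ is bounded near $p$, so $\mu(\{p\})=0$. Hence
$\Sigma_1=S$ is finite, and further extractions do not change it.

\emph{Step 2. The spinor.} Consider the points $p\in S$ in turn. Either
$\psi_n$ is uniformly bounded on a neighborhood of $p$, or we can pass to a
subsequence for which $p\in\Sigma_2$. Both properties survive further
extraction. Outside $S$, Lemma~\ref{conc} applies. This proves a).

\emph{Step 3. The function.} Let $c_n$ be the mean value of $u_n$ on $M$. Then
\begin{equation}\label{rep}
u_n(x)-c_n=\int_MG(x,y)\,(f_n-K_g)(y)\,dv(y).
\end{equation}
Let $x$ range over a compact subset of $M\setminus S$. For $y$ in a small
fixed neighborhood of this set, $f_n$ is bounded and $G(x,\cdot)$ is bounded
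in $L^1$. For the remaining $y$, $G$ is bounded and $f_n$ is bounded in $L^1$.
Therefore $u_n-c_n$ is bounded in $L^\infty_{loc}(M\setminus S)$.

By Jensen's inequality, $e^{2c_n}\leq\Lambda/|M|$. So along a subsequence
$c_n$ is bounded or tends to $-\infty$. This gives i) or ii) if
$S=\emptyset$, and iii) otherwise.
\end{proof}

\begin{thm}\label{main2}
Suppose that $\Sigma_1\setminus\Sigma_2\neq\emptyset$ for this subsequence.
Then $u_n\to-\infty$ locally uniformly on $M\setminus\Sigma_1$, and
\[
e^{2u_n}dv\rightharpoonup\sum_{p\in\Sigma_1}\alpha_p\delta_p
\qquad\text{with }\alpha_p\geq\pi.
\]
\end{thm}

\begin{proof}
Take a coordinate disc $\overline B_R$ centred at a point of
$\Sigma_1\setminus\Sigma_2$ and containing no other point of $\Sigma_1$. By
a), $\psi_n$ is bounded there. The Cauchy--Schwarz inequality then gives
$\int_{B_r}e^{u_n}|\psi_n|^2\leq Cr$ for $r\leq R$.

Fix $s\in(0,R)$. Since $\liminf\int_{B_s}e^{2u_n}\geq\pi$, formula \eqref{A}
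gives, for large $n$,
\[
r\Phi_n'(r)\leq1-\frac1\pi\int_{B_s}e^{2u_n}+Cr\leq s+Cr\leq(1+C)r
\qquad(s\leq r\leq R).
\]
Thus $\Phi_n\geq\Phi_n(R)-(1+C)R$ on $[s,R]$. By \eqref{B},
\[
\limsup_{n\to\infty}e^{2\Phi_n(R)}\leq
\frac{\Lambda e^{2(1+C)R}}{2\pi\log(R/s)}.
\]
Letting $s\to0$ we get $\Phi_n(R)\to-\infty$, which excludes the bounded case
in iii). Hence $\mu$ is supported on $\Sigma_1=S$, where its atoms are at
least $\pi$ by the definition of $S$.
\end{proof}

\section{Asymptotic behavior of rescaled solutions}\label{s:asym}

We now bring in the holomorphic quantity found in
\cite[Proposition 3.3]{JWZ}. In the variables $a,b$ it is quickly verified.

\begin{lm}\label{T}
For a solution of \eqref{flat}, the function
$T=u_z^2-u_{zz}+\frac12(ab_z-ba_z)$ is holomorphic.
\end{lm}

\begin{proof}
Put $q=e^u/2$. Since $\partial_z\bar a=qb$ and $\partial_z\bar b=-qa$, we have
$a\,\partial_z\bar a+b\,\partial_z\bar b=0$ and
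$(|\psi|^2)_z=\bar aa_z+\bar bb_z$. Using also $u_{z\bar z}=-f/4$, we find
\begin{align*}
(ab_z-ba_z)_{\bar z}
&=q(\bar aa_z+\bar bb_z)-a(q\bar a)_z-b(q\bar b)_z
=\tfrac12e^u\big((|\psi|^2)_z-u_z|\psi|^2\big),\\
(u_z^2-u_{zz})_{\bar z}
&=\tfrac14(f_z-2u_zf)=-\tfrac14e^u\big((|\psi|^2)_z-u_z|\psi|^2\big).
\qedhere
\end{align*}
\end{proof}

\begin{lm}\label{quant}
Let $(u_n,\psi_n)$ solve \eqref{flat} on $B_2$, with
\[
\int_{B_2}\big(e^{2u_n}+|\psi_n|^4+|\nabla u_n|\big)\leq C,
\qquad\Phi_n(1)\to-\infty.
\]
Then for a subsequence, with $S$ as in Lemma~\ref{conc}, there is a set
$Z\subset S$ such that
\[
\int_{B_r}f_n\to4\pi\,\#(Z\cap B_r)
\qquad\text{whenever }0<r<2\text{ and }\partial B_r\cap S=\emptyset.
\]
\end{lm}

\begin{proof}
Pass to a subsequence to which Lemma~\ref{conc} applies. On the connected set
$\Omega=B_2\setminus S$, the sequences $e^{u_n}$, $\psi_n$ and $\Delta u_n$
are locally bounded. The $L^1$ bound and the interior estimate for the Poisson
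equation bound $\nabla u_n$ locally in $\Omega$. Interior estimates for
\eqref{flat} then bound all derivatives of $\nabla u_n$ and $\psi_n$ locally
in $\Omega$. By \eqref{A}, $|r\Phi_n'|\leq C$, so $\Phi_n(r)\to-\infty$ for
every $r$. Taking a circle that misses $S$, we see that $u_n\to-\infty$
locally uniformly in $\Omega$.

Along a subsequence, therefore, $(\partial_zu_n,a_n,b_n)\to(w,a,b)$ in
$C^\infty_{loc}(\Omega)$, and the limits are holomorphic by \eqref{flat}.
Since $a,b\in L^4$, they extend holomorphically to $B_2$. So does $\lim T_n$,
by Lemma~\ref{T} and the maximum principle. Hence $P=w^2-w'$ extends
holomorphically to $B_2$.

Fix $z_0\in\Omega$ and solve $h''=Ph$ on $B_2$ with $h(z_0)=1$ and
$h'(z_0)=-w(z_0)$. The function $k=h'+wh$ satisfies $k'=wk$ and $k(z_0)=0$.
Thus $h'=-wh$ on $\Omega$. As $h$ and $h'$ have no common zero, the zeros of
$h$ are simple and form a subset $Z$ of $S$. By Stokes' theorem and the
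argument principle,
\[
\int_{B_r}f_n=2i\oint_{\partial B_r}\partial_zu_n\,dz\ \longrightarrow\
-2i\oint_{\partial B_r}\frac{h'}h\,dz=4\pi\,\#(Z\cap B_r).\qedhere
\]
\end{proof}

The next theorem is Proposition 6.3 and Theorem 6.4 of \cite{JWZ}.

\begin{thm}\label{entire}
A solution of \eqref{flat} on $\R^2$ with finite energy extends conformally
to a smooth solution on $\mathbb S^2$. Moreover
$\alpha:=\int_{\R^2}f=4\pi$, the integral $\xi_0=\int_{\R^2}e^u\psi$
converges, and as $|x|\to\infty$
\begin{equation}\label{exp}
u=-2\log|x|+c+O(|x|^{-1}),\qquad
\psi=\frac1{2\pi}\frac{x}{|x|^2}\cdot\xi_0+O(|x|^{-2}).
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1. A gradient bound.} Lemmas~\ref{eps} and \ref{spin} on the discs
$B_{|x|/2}(x)$ give $e^u+|\psi|^2\leq C/|x|$ for large $|x|$. So $u$ is
bounded above and $|f|\leq C(1+|x|)^{-2}$. As in \cite{CL,JWZ}, put
\[
v(x)=\frac1{2\pi}\int_{\R^2}\log\frac{1+|y|}{|x-y|}\,f(y)\,dy.
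\]
The logarithm is at most $\log(2+|x|)+\log^+(1/|x-y|)$ in absolute value, and
$f\in L^1\cap L^\infty$. Hence the harmonic function $u-v$ is at most
$C\log(2+|x|)$, and so it is constant. Differentiating $v$ and splitting the
integral at $|x-y|=|x|/2$, we obtain
\begin{equation}\label{grad}
|\nabla u(x)|\leq\frac1{2\pi}\int_{\R^2}\frac{|f(y)|}{|x-y|}\,dy
\leq\frac C{|x|}.
\end{equation}

\emph{Step 2. The value of $\alpha$.} By \eqref{B} there are $r_n\to\infty$
with $\Phi(r_n)\to-\infty$. By \eqref{grad}, Lemma~\ref{quant} applies to the
rescalings by $r_n$. Their energy outside any neighborhood of $0$ tends to
zero, so $S\subset\{0\}$ and $\alpha\in\{0,4\pi\}$. Since
$r\Phi'(r)\to1-\alpha/2\pi$, the value $0$ contradicts
$\Phi(r_n)\to-\infty$. Thus $\alpha=4\pi$ and $\Phi(r)=-(1+o(1))\log r$. By
\eqref{grad}, $u$ has bounded oscillation on the circles $\partial B_r$.
Therefore $u=-(2+o(1))\log|x|$.

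\emph{Step 3. Extension.} Apply \eqref{conf} with $\varphi(\zeta)=-1/\zeta$
and $\sqrt{\varphi'}=1/\zeta$. We get a solution $(\hat u,\hat a,\hat b)$ on
$\R^2\setminus\{0\}$ with $\hat a,\hat b\in L^4$ and $\hat u=o(\log|\zeta|)$
at $0$. In particular $e^{\hat u}\in L^p(B_1)$ for all $p<\infty$. The right
sides of \eqref{flat} thus lie in $L^{3/2}(B_1)$, $L^3(B_1)$ and $L^3(B_1)$.
The logarithmic potential of the first and the Cauchy transforms of the other
two are bounded. Subtracting them from $\hat u,\hat a,\hat b$ leaves, on
$B_1\setminus\{0\}$, a harmonic function of size $o(\log|\zeta|)$ and two
holomorphic functions in $L^4$. All three singularities are removable. So
\eqref{flat} holds across $0$, and the solution is smooth there by
Remark~\ref{reg}.

Taylor expansion at $\zeta=0$ gives the formula for $u$. It also gives
$\psi=|x|^{-2}x\cdot\xi+O(|x|^{-2})$ with a constant spinor $\xi$. Hence
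$e^u\psi$ is integrable, and
\[
-\xi_0=\lim_{R\to\infty}\int_{B_R}\D\psi
=\lim_{R\to\infty}\int_{\partial B_R}\frac xR\cdot\psi\,ds=-2\pi\xi.\qedhere
\]
\end{proof}

\begin{rem}
The arXiv version of \cite{JWZ} has the opposite sign in the expansion of
$\psi$. The solution $e^u=2/(1+|x|^2)$,
$\psi=\sqrt2\,(\sigma+x\cdot\sigma)/(1+|x|^2)$ given there, with a constant
unit spinor $\sigma$, has $\xi_0=2\sqrt2\,\pi\sigma$. This confirms the sign
in \eqref{exp}.
\end{rem}

Finally we recover the results of \cite{JWZZ,JZZ} that remove the hypothesis
on $\Sigma_2$ from Theorem~\ref{main2}.

\begin{thm}\label{value}
Suppose that $\Sigma_1\neq\emptyset$ for the subsequence of
Theorem~\ref{main}. Then $u_n\to-\infty$ locally uniformly on
$M\setminus\Sigma_1$, and
$f_n\,dv\rightharpoonup4\pi\sum_{p\in\Sigma_1}\delta_p$. Consequently $M$ is a
sphere and $\Sigma_1$ is a single point.
\end{thm}

\begin{proof}
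Take a coordinate disc $\overline B_3$ centred at $p\in\Sigma_1$ and
containing no other point of $\Sigma_1$. The maximum points of $u_n$ in this
disc tend to $0$. After translations tending to zero, we may assume that $u_n$
attains its maximum over $\overline B_2$ at $0$. Then
$\lambda_n=e^{-u_n(0)}\to0$. By \eqref{G}, \eqref{rep} and Fubini's theorem,
\begin{equation}\label{morrey}
\int_{B_r}|\nabla u_n|\leq Cr\qquad(0<r\leq2).
\end{equation}

Let $r_n$ minimize $\Phi_n$ on $[\lambda_n,1]$. By \eqref{B},
$2\pi e^{2\Phi_n(r_n)}\log(1/\lambda_n)\leq\Lambda$, so
$\Phi_n(r_n)\to-\infty$. On the other hand, $\Phi_n(\lambda_n)\geq-2$ by
\eqref{C}, and $|r\Phi_n'|\leq C$ by \eqref{A}. Hence
$r_n/\lambda_n\to\infty$.

By \eqref{morrey}, Lemma~\ref{quant} applies to the rescalings by $r_n$. Along
a subsequence, \eqref{A} and dominated convergence give
\[
\Phi_n(sr_n)-\Phi_n(r_n)\ \longrightarrow\
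F(s):=\int_1^s\big(1-2\,\#(Z\cap B_t)\big)\frac{dt}t\qquad(0<s<2).
\]
For $s<1$ we have $sr_n\in[\lambda_n,1]$ for large $n$, so $F(s)\geq0$. This
forces $Z\cap B_1\neq\emptyset$. But then $F(s)<0$ for every $s\in(1,2)$, and
minimality gives $sr_n>1$ for large $n$. Hence $r_n\to1$.

It follows that $\Phi_n(1)\to-\infty$, which excludes the bounded case in
iii). It also follows that the rescalings concentrate only at $0$. So
$Z=\{0\}$ and $\int_{B_{r_n}}f_n\to4\pi$. The argument applies to every
subsequence and every $p\in\Sigma_1$. Since $f_n$ is bounded in $L^1$ and
tends to $0$ locally uniformly off $\Sigma_1$, the convergence of $f_n\,dv$
follows. Integrating the first equation in \eqref{SL} and using the
Gauss--Bonnet formula, we get $4\pi\,\#\Sigma_1=2\pi\chi(M)$. This gives the
last assertion.
\end{proof}

\end{document}
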